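\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\renewcommand{\Cap}{\operatorname{Cap}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}

\title{A Level-Set Identity for Capacity and the P\'olya--Szeg\H{o} Capacity--Area Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
P\'olya and Szeg\H{o} conjectured that the flat disk has the least electrostatic capacity among convex sets in $\R^3$ of given surface area $S$. We derive an exact formula for the capacity of a convex body as a quadratic energy on the sphere of normals, and we bound this energy from below by a sharp comparison with the potential of a disk. The result is that every compact convex set satisfies
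$$
\Cap_2(\Omega)\ge\frac{5\sqrt\pi}{3}\sqrt S .
$$
This is $92.5\%$ of the conjectured constant, where the previous bound, due to Xiao, gave $83.3\%$. We obtain the conjectured inequality itself whenever the total mean curvature is at least $5\sqrt S$, and whenever the volume is small compared with $S^{3/2}$.

In every dimension $n\ge3$ and for every $1<p<n$, we also prove that the disk minimizes the $p$-capacity at given surface area within a full Hausdorff neighborhood. The global conjecture is not settled here.
\end{abstract}

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 31B15, 52A40; Secondary 35J92, 49Q10, 52A39.

\smallskip
\noindent\textbf{Keywords.}
Electrostatic capacity, $p$-capacity, convex body, mixed volume, Rellich identity, P\'olya--Szeg\H{o} conjecture.

\section{Introduction}

For $1<p<n$, the $p$-capacity of a compact set $\Omega\subset\R^n$ is
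\begin{equation}\label{eq:capacity}
 \Cap_p(\Omega)=\inf\left\{\int_{\R^n}|\nabla f|^p\,dx:\ f\in C_c^\infty(\R^n),\ f\ge1\text{ on }\Omega\right\}.
\end{equation}
In this paper $\Omega$ is convex and has dimension at least $n-1$. The relaxed problem then has a continuous minimizer $u$, the capacitary potential. It equals $1$ on $\Omega$, is $p$-harmonic outside $\Omega$, and tends to zero at infinity.

We write $V$ for the volume of $\Omega$ and $S$ for its surface area, counting both sides when $\Omega$ is flat. For $n=3$ we also use
\[
 C=\frac{\Cap_2(\Omega)}{4\pi},
 \qquad
 M=\frac12\int_{\partial\Omega}(\kappa_1+\kappa_2)\,dA .
\]
For nonsmooth sets, the total mean curvature $M$ is $2\pi$ times the mean width. The unit ball has $C=1$ and $S=M=4\pi$. The unit disk has $C=2/\pi$, $S=2\pi$ and $M=\pi^2$.

P\'olya and Szeg\H{o} \cite{PS45,PS51} conjectured that the disk minimizes $C^2/S$, that is,
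\begin{equation}\label{eq:PS}
 \Cap_2(\Omega)\ge4\sqrt{\frac2\pi}\,\sqrt S=3.191\ldots\times\sqrt S .
\end{equation}
They proved \eqref{eq:PS} for flat sets, and for all convex sets with the constant $4/\sqrt\pi=2.256\ldots$. The only later improvement of the constant that we know is due to Xiao \cite{Xiao}, who proved
\begin{equation}\label{eq:Xiao}
 C\ge\frac{3}{4-v}\sqrt{\frac S{4\pi}},
 \qquad v=\frac{6\sqrt\pi\,V}{S^{3/2}}\in[0,1].
\end{equation}
This gives the constant $3\sqrt\pi/2=2.658\ldots$ in general, and it gives \eqref{eq:PS} when $v\ge0.668$.

A minimizer exists by \cite{CFG}, and a local version of the conjecture was proved in \cite{FGP}. Positive curvature is excluded on a full-dimensional minimizer in \cite{BFL,ZZ}. A proof of \eqref{eq:PS} was announced in \cite{LXZZZ}. The later paper \cite{ZZ}, by two of the same authors, treats the conjecture as open, and we use nothing from \cite{LXZZZ}.

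Our starting point is the work of Jin \cite{Jin}, who proved \eqref{eq:PS} for smooth bodies whose Gauss curvature is pinched with ratio at least $0.155$. His lower bound integrates along normal rays, so it receives no contribution from flat faces and vanishes on polytopes. By \cite{BFL,ZZ}, a minimizer cannot have a positively curved boundary. A useful lower bound must therefore account for the flux that leaves a face.

We obtain one by testing the equation for the level sets of $u$ against the support function of $\Omega$ itself. This expresses $C$ exactly as a quadratic energy of a function $\varphi$ on $\Sph^2\times(0,\infty)$, in which the surface area measure of $\Omega$ appears as a source term. Each supporting plane of $\Omega$ gives a lower bound for $\varphi$, and this bound is attained on the axis of a disk. The Alexandrov--Fenchel inequality then reduces the estimate to one variable.

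The first result needs no assumption on curvature or regularity.

\begin{theorem}\label{thm:constant}
Every compact convex set $\Omega\subset\R^3$ satisfies
\begin{equation}\label{eq:constant}
 \Cap_2(\Omega)\ge\frac{5\sqrt\pi}{3}\sqrt S=2.954\ldots\times\sqrt S .
\end{equation}
Equivalently, its capacity is at least $5/6$ of that of the ball with the same surface area.
\end{theorem}

The corresponding fraction is $3/4$ in \eqref{eq:Xiao} and $2\sqrt2/\pi=0.9003\ldots$ in \eqref{eq:PS}. Theorem~\ref{thm:constant} comes from an inequality between the capacity and all three intrinsic volumes.

\begin{theorem}\label{thm:mixed}
Let $\Omega\subset\R^3$ be compact and convex with $S>0$, and let
\[
 0\le M'\le\min\left\{M,\frac{8S}{\pi C}\right\}.
\]
Then
\begin{equation}\label{eq:mixed}
 S+\left(0.8022+0.11\,\frac{3VM}{S^2}\right)M'C\le\pi^3C^2 .
\end{equation}
\end{theorem}

For comparison, the disk satisfies $S+MC=\pi^3C^2$.

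We next turn to bodies close to the disk, where the sharp inequality can be proved for every exponent and in every dimension. Let $D=\{x\in\R^n:|x|\le1,\ x_n=0\}$.

\begin{theorem}\label{thm:local}
Let $n\ge3$ and $1<p<n$. There is $\varepsilon>0$ such that every compact convex set $\Omega\subset\R^n$ within Hausdorff distance $\varepsilon$ of $D$ satisfies
\begin{equation}\label{eq:local}
 \frac{\Cap_p(\Omega)}{S(\Omega)^{\frac{n-p}{n-1}}}
 \ge\frac{\Cap_p(D)}{S(D)^{\frac{n-p}{n-1}}}.
\end{equation}
The inequality is strict if $\Omega$ has interior points.
\end{theorem}

The closest earlier result is the local version of Fragal\`a, Gazzola and Pierre \cite{FGP}, which concerns thin perturbations of the disk for $n=3$ and $p=2$. In that case Theorem~\ref{thm:local} should be read as a uniform form of their result.

\begin{corollary}\label{cor:classes}
There is $v_0>0$ such that \eqref{eq:PS} holds for every compact convex set $\Omega\subset\R^3$ with
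\[
 M\ge5\sqrt S\qquad\text{or}\qquad v\le v_0 .
\]
\end{corollary}

These results fall short of the full conjecture. Together with \eqref{eq:Xiao}, they confine any counterexample to the class
\[
 M<5\sqrt S,\qquad v_0<v<0.668,
\]
which is precompact modulo similarities and stays away from all flat sets. Such a counterexample could violate \eqref{eq:PS} by less than $7.5\%$. The constant $v_0$ comes from a compactness argument and is not explicit.

Section~\ref{sec:prelim} collects the facts on potentials and support functions that we need. Section~\ref{sec:identity} proves the level-set identity and the comparison with the disk. Section~\ref{sec:lower} combines them to prove Theorems~\ref{thm:mixed} and~\ref{thm:constant}. Section~\ref{sec:local} contains the proofs of Theorem~\ref{thm:local} and Corollary~\ref{cor:classes}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Capacity and exterior potentials}

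Call $\Omega\subset\R^3$ \emph{regular} if $\partial\Omega$ is smooth and has positive Gauss curvature. Every compact convex set is the limit of a decreasing sequence of regular bodies, and $C$, $V$, $S$, $M$ converge along such a sequence.

Let $\Omega$ be regular and $p=2$. The potential is $u(y)=\int|x-y|^{-1}d\mu(x)$, where $\mu$ is a positive measure on $\Omega$ of total mass $C$. It is smooth up to $\partial\Omega$ and has no critical points outside the interior of $\Omega$. The sets
\[
 \Omega_s=\{u\ge1-s\},\qquad0\le s<1,
\]
are again regular convex bodies \cite{Lewis,ColesantiSalani}. The flux identity and the Rellich--Pohozaev identity are
\begin{equation}\label{eq:flux}
 \int_{\partial\Omega_s}|\nabla u|\,dA=4\pi C,
 \qquad
 \int_{\partial\Omega}(x\cdot\nu)|\nabla u|^2\,dA=4\pi C;
\end{equation}
see \cite{CNSXYZ}.

For general $n$ and $p$ we use two facts from symmetrization \cite{PS51,BrockSolynin}. Steiner symmetrization does not increase $\Cap_p$. Among compact subsets of a hyperplane with given $(n-1)$-dimensional measure, the disk has the least $p$-capacity. The second fact follows by Schwarz symmetrization in the parallel hyperplanes. For $n=3$ and $p=2$, the disk is the only convex minimizer among flat sets; see \cite{CintiOgnibeneRuffini} for a quantitative form.

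\subsection{Support functions and mixed volumes}

From here to the end of Section~\ref{sec:lower}, $n=3$. Applied to a function on $\Sph^2$, the symbol $\nabla$ denotes the spherical covariant derivative. Let $\Omega$ be regular with support function $h_0$, and put
\[
 W_0=\nabla^2h_0+h_0I,\qquad
 d\sigma=\det W_0\,d\nu,\qquad
 dm=\tfrac12\tr W_0\,d\nu .
\]
The measures $\sigma$ and $m$ have total masses $S$ and $M$. The cofactor tensor $\cof W_0$ is positive definite and divergence free. Define
\[
 \mathcal E(f)=\frac12\int_{\Sph^2}\cof W_0(\nabla f,\nabla f)\,d\nu .
\]

\begin{lemma}\label{lem:AF}
Let $f\in C^1(\Sph^2)$, and set
\[
 a=\frac1M\int f\,dm,\qquad c=\frac1S\int f\,d\sigma,\qquad
 \vartheta=1-\frac{3VM}{S^2}.
\]
Then $0\le\vartheta\le1$, and for every $\beta\in\R$,
\begin{equation}\label{eq:AF}
 \frac{\mathcal E(f)}M\ge2\beta(a-c)-\vartheta\beta^2 .
\end{equation}
\end{lemma}

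\begin{proof}
Consider the symmetric form
\[
 q(f,g)=\int fg\,dm-\frac12\int\cof W_0(\nabla f,\nabla g)\,d\nu .
\]
On support functions it equals three times the mixed volume $V(f,g,h_0)$. In particular,
\[
 q(f,1)=\int f\,dm,\qquad q(f,h_0)=\int f\,d\sigma,\qquad q(h_0,h_0)=3V .
\]
The Alexandrov--Fenchel inequality \cite[Section~7.3]{Schneider} gives $q(f,1)^2\ge q(f,f)\,q(1,1)$ for support functions $f$. This inequality is unchanged when a constant is added to $f$. Hence it holds for all $f\in C^2$, and by approximation for all $f\in C^1$. So $q$ is negative semidefinite on functions with zero $m$-mean.

Both $\tilde f=f-a$ and $\tilde h=h_0-S/M$ have zero $m$-mean, and
\[
 -q(\tilde f,\tilde f)\le\mathcal E(f),\qquad
 q(\tilde f,\tilde h)=S(c-a),\qquad
 -q(\tilde h,\tilde h)=\frac{\vartheta S^2}{M}.
\]
Thus $\vartheta\ge0$. Expanding $q(F,F)\le0$ for $F=\tilde f-(\beta M/S)\tilde h$ gives \eqref{eq:AF}.
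\end{proof}

The next lemma says that a body which nearly attains equality in Minkowski's inequality $M^2\ge4\pi S$ cannot have small volume. An inequality of the same kind is due to Groemer \cite{Groemer}, but we need a stronger one near the equality case.

\begin{lemma}\label{lem:volume}
Let $d=(1-4\pi S/M^2)^{1/2}$. Then
\begin{equation}\label{eq:volume}
 \frac{3VM}{S^2}\ge\frac{M^2}{4\pi S}\left(\frac34-2.054\,d\right).
\end{equation}
\end{lemma}

\begin{proof}
Write $\langle\cdot\rangle$ for the uniform average on $\Sph^2$. Put the origin at the Steiner point of $\Omega$, so that
\[
 h_0=\bar h+\sum_{\ell\ge2}Y_\ell,\qquad\bar h=\frac M{4\pi},
\]
where $Y_\ell$ is a spherical harmonic of degree $\ell$. Since $S=4\pi\langle h_0^2-\frac12|\nabla h_0|^2\rangle$,
\begin{equation}\label{eq:deficit}
 d^2\bar h^2=\sum_{\ell\ge2}\frac{(\ell-1)(\ell+2)}2\,\langle Y_\ell^2\rangle .
\end{equation}

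Fix $e\in\Sph^2$ and write $z=\nu\cdot e$. The weight $\omega(z)=\frac7{64}(1+z)^6$ has average one, and each point $\nabla h_0+h_0\nu$ lies in $\Omega$. Averaging these points and integrating by parts, we get
\[
 h_0(e)\ge\bigl\langle\omega(z)\,(\nabla h_0+h_0\nu)\cdot e\bigr\rangle
 =\langle h_0\,\chi(z)\rangle ,
\]
where
\[
 \chi=3z\omega-(1-z^2)\omega'=\tfrac{21}{64}(1+z)^6(3z-2).
\]
The Legendre expansion $\chi=\sum_{\ell=0}^7c_\ell P_\ell$ has coefficients
\[
 (c_0,\ldots,c_7)=\left(\frac34,\ 3,\ \frac{11}2,\ \frac{259}{44},\ \frac{171}{44},\ \frac{41}{26},\ \frac4{11},\ \frac{21}{572}\right).
\]
We have $\langle P_\ell^2\rangle=1/(2\ell+1)$ and
\[
 \sum_{\ell=2}^7\frac{2c_\ell^2}{(2\ell+1)(\ell-1)(\ell+2)}=4.2181\ldots<2.054^2 .
\]
The Cauchy--Schwarz inequality and \eqref{eq:deficit} now give $h_0(e)\ge\bar h\,(\frac34-2.054\,d)$ for every $e$. Inserting this in $3V=\int h_0\,d\sigma$ proves \eqref{eq:volume}.
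\end{proof}

\section{The level-set identity and the disk barrier}\label{sec:identity}

Throughout this section $\Omega\subset\R^3$ is regular and $p=2$. Let $h(\nu,s)$ be the support function of $\Omega_s$, and set
\[
 W=\nabla^2h+hI,\qquad w=h_s,\qquad\varrho=\frac1w,\qquad\delta=h-h_0 .
\]
Then $\varrho(\nu,s)$ is the value of $|\nabla u|$ at the point of $\partial\Omega_s$ with outer normal $\nu$. In these variables Laplace's equation takes the known form
\begin{equation}\label{eq:laplace}
 w_s=w^2\tr W^{-1}+W^{-1}(\nabla w,\nabla w);
\end{equation}
see \cite{ColesantiSalani,MaZhang}. In particular $w_s>0$. The expansion of $u$ at infinity gives, uniformly in $\nu$ as $s\uparrow1$,
\begin{equation}\label{eq:decay}
 \varrho=O\bigl((1-s)^2\bigr),\qquad|\delta|+|\nabla\delta|=O\bigl((1-s)^{-1}\bigr).
\end{equation}

\subsection{Capacity as a quadratic energy}

For $r>0$ define the partial Legendre transform
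\begin{equation}\label{eq:phi}
 \varphi(\nu,r)=\sup_{0\le s<1}\bigl(s-r\,\delta(\nu,s)\bigr).
\end{equation}
If $r<\varrho(\nu,0)$, the supremum is attained at the unique $s$ with $\varrho(\nu,s)=r$. If $r\ge\varrho(\nu,0)$, it is attained at $s=0$, and $\varphi=0$. Thus $0\le\varphi\le1$, $\varphi$ vanishes for large $r$, and $\varphi$ is of class $C^1$, with
\begin{equation}\label{eq:envelope}
 \varphi_r=-\delta,\qquad\nabla\varphi=-r\nabla\delta
\end{equation}
evaluated at the maximizing $s$.

\begin{theorem}\label{thm:identity}
With the notation above,
\begin{equation}\label{eq:identity}
 2\pi C=\int_0^\infty\left[2\int_{\Sph^2}\varphi\,d\sigma
 +r\int_{\Sph^2}\varphi_r^2\,dm
 +\frac{\mathcal E(\varphi(\cdot,r))}{r}\right]dr .
\end{equation}
\end{theorem}

\begin{proof}
We have $\partial_s\det W=\cof W:(\nabla^2w+wI)$. By \eqref{eq:laplace},
\[
 w_s\det W=\cof W:(w^2I+\nabla w\otimes\nabla w).
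\]
Therefore
\begin{align*}
 \partial_s\frac{\det W}{w^2}
 &=\cof W:\left(\frac{\nabla^2w}{w^2}-\frac{2\,\nabla w\otimes\nabla w}{w^3}-\frac Iw\right)\\
 &=-\cof W:(\nabla^2\varrho+\varrho I).
\end{align*}
Multiply by $h_0$ and integrate over $\Sph^2$. Since $\cof W$ is divergence free,
\begin{equation}\label{eq:rellich}
 \frac d{ds}\int_{\Sph^2}h_0\,\varrho^2\det W\,d\nu
 =-\int_{\Sph^2}\varrho\,\cof W:W_0\,d\nu .
\end{equation}
The integral on the left equals $4\pi C$ at $s=0$, by the second identity in \eqref{eq:flux}. By the first identity, its absolute value is at most $4\pi C\max|h_0|\max\varrho(\cdot,s)$, which tends to zero as $s\uparrow1$.

For $2\times2$ matrices, $\cof W:W_0=\cof W_0:W$. Since $W=W_0+\nabla^2\delta+\delta I$,
\[
 \cof W:W_0=2\det W_0+\delta\tr W_0+\cof W_0:\nabla^2\delta .
\]
Put $Q=\cof W_0(\nabla\delta,\nabla\delta)$. As $\nabla\varrho=-\varrho^2\nabla\delta_s$, integration by parts on the sphere gives
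\[
 \int_{\Sph^2}\varrho\,\cof W_0:\nabla^2\delta\,d\nu
 =\frac12\int_{\Sph^2}\varrho^2Q_s\,d\nu .
\]
Now integrate \eqref{eq:rellich} over $0\le s<1$, and integrate the last term by parts in $s$. The boundary terms vanish, because $Q=0$ at $s=0$ and because of \eqref{eq:decay}. We obtain
\begin{equation}\label{eq:physical}
 4\pi C=\int_{\Sph^2}\int_0^1
 \bigl(2\varrho\det W_0+\varrho\,\delta\tr W_0-\varrho\varrho_s\,Q\bigr)\,ds\,d\nu ,
\end{equation}
where all three terms are nonnegative.

For fixed $\nu$, change variables to $r=\varrho(\nu,s)$, noting that $ds=r\,d\delta$. By \eqref{eq:decay} and \eqref{eq:envelope},
\begin{align*}
 \int_0^1\varrho\,ds&=\int r^2\,d\delta=2\int_0^\infty r\delta\,dr=2\int_0^\infty\varphi\,dr,\\
 \int_0^1\varrho\,\delta\,ds&=\int r^2\delta\,d\delta=\int_0^\infty r\varphi_r^2\,dr,\\
 -\int_0^1\varrho\varrho_s\,Q\,ds&=\int_0^\infty rQ\,dr
 =\int_0^\infty\cof W_0(\nabla\varphi,\nabla\varphi)\,\frac{dr}r .
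\end{align*}
Substituting in \eqref{eq:physical} and dividing by $2$ proves \eqref{eq:identity}.
\end{proof}

\begin{remark}
For the unit ball, $\varphi=(1-\sqrt r)_+^2$. The three terms in \eqref{eq:identity} are then $4\pi/3$, $2\pi/3$ and $0$.
\end{remark}

\subsection{Comparison with the disk}

The next lemma bounds the potential beyond a supporting plane by the axial potential of a disk with the same capacity. Its proof uses the classical Abel transform for the electrified disk; compare \cite{Copson}. A pointwise estimate for capacitary potentials is also the starting point of Deng's work \cite{Deng} on a different conjecture of P\'olya and Szeg\H{o}.

\begin{lemma}\label{lem:barrier}
Assume $C=1$. Then
\begin{equation}\label{eq:barrier}
 \delta(\nu,s)\le\frac\pi2\tan\frac{\pi s}2
 \qquad\text{for all }\nu\in\Sph^2,\ 0\le s<1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $s>0$ and $\delta=\delta(\nu,s)$. Choose coordinates so that $\Omega\subset\{x_3\le0\}$ and the point of $\partial\Omega_s$ with normal $\nu$ is $y=(0,0,\delta)$.

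Let $\mu_t$ and $u_t$ be the equilibrium measure and the potential of the disk of radius $t$ centered at the origin in the plane $\{x_3=0\}$. The mass of $\mu_t$ is $2t/\pi$, and on that plane
\[
 u_t(x)=\frac2\pi\int_0^{\min\{t,|x|\}}\frac{d\tau}{\sqrt{|x|^2-\tau^2}} .
\]
Put $\omega(t)=2\delta t/(\delta^2+t^2)^2$, so that $\int_\tau^\infty\omega\,dt=\delta/(\delta^2+\tau^2)$. For $x_3=0$, Fubini's theorem gives
\[
 \int_0^\infty\omega(t)\,u_t(x)\,dt
 =\frac2\pi\int_0^{|x|}\frac{\delta\,d\tau}{(\delta^2+\tau^2)\sqrt{|x|^2-\tau^2}}
 =\frac1{|x-y|}.
\]
The first and last expressions are bounded harmonic functions of $x$ in the lower half-space, continuous up to its boundary. Hence they agree on $\Omega$.

Since $u_t\le1$ and $u\le1$,
\[
 \int u_t\,d\mu=\int u\,d\mu_t\le\min\left\{1,\frac{2t}\pi\right\}.
\]
Consequently,
\[
 1-s=u(y)\le\int_0^\infty\omega(t)\min\left\{1,\frac{2t}\pi\right\}dt
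 =\frac2\pi\arctan\frac\pi{2\delta},
\]
which is \eqref{eq:barrier}.
\end{proof}

Set
\[
 r_*=\frac4{\pi^2},\qquad\psi(x)=\sqrt{x(1-x)_+}\quad(x\ge0).
\]
When $C=1$, the definition \eqref{eq:phi} and Lemma~\ref{lem:barrier} give
\begin{equation}\label{eq:obstacle}
 \varphi(\nu,r)\ge\varphi_0(r):=\sup_{0\le s<1}\left(s-\frac{\pi r}2\tan\frac{\pi s}2\right).
\end{equation}
For $r<r_*$ the maximizing $s$ satisfies $\cos^2(\pi s/2)=r/r_*$, and $\varphi_0=0$ for $r\ge r_*$. It follows that
\begin{equation}\label{eq:phi0}
 -r\varphi_0'(r)=\frac2\pi\,\psi\!\left(\frac r{r_*}\right),
 \qquad
 \int_0^\infty\varphi_0\,dr=\frac{2r_*}\pi\int_0^1\psi\,dx=\frac1{\pi^2}.
\end{equation}

\section{The capacity--area lower bound}\label{sec:lower}

The energy in \eqref{eq:identity} is not monotone in $\varphi$, so we cannot simply replace $\varphi$ by $\varphi_0$. We first bound the energy from below by a linear functional with nonnegative coefficients.

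\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
By approximation and scaling, assume that $\Omega$ is regular and $C=1$. Let
\[
 a(r)=\frac1M\int\varphi(\cdot,r)\,dm,\qquad
 c(r)=\frac1S\int\varphi(\cdot,r)\,d\sigma .
\]
By \eqref{eq:obstacle}, $a\ge\varphi_0$ and $c\ge\varphi_0$. Jensen's inequality gives $\int\varphi_r^2\,dm\ge Ma'^2$. Since $M'\le M$, Theorem~\ref{thm:identity} yields
\begin{equation}\label{eq:reduced}
 2\pi\ge2S\int_0^\infty c\,dr+M'J,
 \qquad
 J:=\int_0^\infty\left(ra'^2+\frac{\mathcal E(\varphi(\cdot,r))}{Mr}\right)dr .
\end{equation}

Define the continuous function
\[
 g(x)=\begin{cases}
 \psi(x),&0\le x\le\frac15,\\[2pt]
 \frac9{20}-\frac x4,&\frac15\le x\le1,\\[2pt]
 \frac15x^{-5/4},&x\ge1,
 \end{cases}
\]
and put
\[
 G(r)=\frac2\pi\,g\!\left(\frac r{r_*}\right),\qquad B=\max\{-G',0\}.
\]
Then $G'+B\ge0$. Also $0\le B\le\pi/8$, so $S-M'B\ge0$ by the assumption on $M'$.

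We use the elementary inequality $ra'^2\ge-2Ga'-G^2/r$, and Lemma~\ref{lem:AF} with $\beta=rB$. Since $G(0)=0$ and $a$ is bounded and vanishes for large $r$, integration by parts gives
\[
 J\ge2\int_0^\infty(G'+B)\,a\,dr-2\int_0^\infty Bc\,dr
 -\int_0^\infty\left(\frac{G^2}r+\vartheta\,rB^2\right)dr .
\]
After substitution in \eqref{eq:reduced}, the coefficients of $a$ and $c$ are $2M'(G'+B)$ and $2(S-M'B)$. Both are nonnegative, so we may replace $a$ and $c$ by $\varphi_0$. Using \eqref{eq:phi0} and $\int_0^1\psi^2\,dx/x=\frac12$, we find
\begin{align}
 2\pi&\ge\frac{2S}{\pi^2}
 +M'\int_0^\infty\left(-2G\varphi_0'-\frac{G^2}r-\vartheta\,rB^2\right)dr\notag\\
 &=\frac2{\pi^2}\Bigl(S+M'\,(1-2I_1-2\vartheta I_2)\Bigr),\label{eq:dual}
\end{align}
where
\[
 I_1=\int_{1/5}^\infty(g-\psi)^2\,\frac{dx}x,
 \qquad
 I_2=\int_{1/5}^\infty x\,g'^2\,dx .
\]

Both integrals are elementary. First, $I_2=\frac3{100}+\frac1{40}=0.055$. Next, with $\alpha=\arctan2$, the substitution $x=\cos^2\theta$ gives
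\[
 \int_{1/5}^1\psi\,\frac{dx}x=\alpha-\frac25,
 \qquad
 \int_{1/5}^1\psi\,dx=\frac\alpha4+\frac3{50}.
\]
Moreover,
\[
 \int_{1/5}^1g^2\,\frac{dx}x=\frac{81}{400}\ln5-\frac3{20},\qquad
 \int_{1/5}^1\psi^2\,\frac{dx}x=\frac8{25},\qquad
 \int_1^\infty g^2\,\frac{dx}x=\frac2{125}.
\]
Hence
\[
 I_1=\frac{81}{400}\ln5-\frac{31}{40}\arctan2+\frac{72}{125}=0.04387\ldots<0.0439 .
\]
Therefore $1-2I_1-2\vartheta I_2\ge0.8022+0.11(1-\vartheta)$. Since $1-\vartheta=3VM/S^2$, \eqref{eq:dual} gives \eqref{eq:mixed}.
\end{proof}

We first draw the consequence for large mean width.

\begin{lemma}\label{lem:wide}
If $M\ge5\sqrt S$ and $S>0$, then \eqref{eq:PS} holds with strict inequality.
\end{lemma}

\begin{proof}
Normalize $C=1$. Then \eqref{eq:PS} reads $S\le\pi^3/2$. Suppose that $S\ge\pi^3/2=15.50\ldots$. The choice $M'=5\sqrt S$ is admissible in Theorem~\ref{thm:mixed}, and it gives
\[
 \pi^3\ge S+4.011\sqrt S\ge\frac{\pi^3}2+15.7 .
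\]
This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
We may assume that $\Omega$ is regular and $C=1$. Write $S=4\pi R^2$ and suppose that $R\ge6/5$. By Lemma~\ref{lem:wide}, $M<5\sqrt S\le8S/\pi$. So Theorem~\ref{thm:mixed} applies with $M'=M$.

Write $M=4\pi kR$, where $k=(1-d^2)^{-1/2}$ and $d\in[0,1)$ is as in Lemma~\ref{lem:volume}. Then \eqref{eq:mixed} becomes
\begin{equation}\label{eq:final}
 R^2+\Lambda R\le\frac{\pi^2}4,
 \qquad
 \Lambda=k\left(0.8022+0.11\,\frac{3VM}{S^2}\right).
\end{equation}
Lemma~\ref{lem:volume} and $V\ge0$ give
\[
 \Lambda\ge0.8022\,k+0.11\,k^3\left(\tfrac34-2.054\,d\right)_+ .
\]
Since $k\ge1+\frac12d^2+\frac38d^4$ and $k^3\ge1+\frac32d^2$, we obtain $\Lambda\ge\Pi(d)$, where
\[
 \Pi(d)=0.8847-0.22594\,d+0.52485\,d^2-0.33891\,d^3+0.300825\,d^4 .
\]
The quadratic polynomial $\Pi''$ exceeds $0.7$ on $\R$. Also $\Pi(0.26)>0.85685$ and $|\Pi'(0.26)|<0.001$. Hence $\Pi>0.8568$ everywhere, and
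\[
 R^2+\Lambda R\ge1.44+1.2\times0.8568>2.468>\frac{\pi^2}4 .
\]
This contradicts \eqref{eq:final}. Thus $R<6/5$, which is \eqref{eq:constant}.
\end{proof}

\begin{remark}
For a disk, Lemma~\ref{lem:barrier} is an equality in the two axial directions, which carry the whole measure $\sigma$. The first term in \eqref{eq:identity} is therefore estimated without loss. The barrier is not attained in the oblique directions, which carry the measure $m$. This is why the argument does not reach the sharp constant.
\end{remark}

\section{Local minimality of the disk}\label{sec:local}

Now let $n\ge3$ and $1<p<n$. We identify $\R^{n-1}$ with $\{x_n=0\}$ and write $u_P$ for the $p$-capacitary potential of a convex set $P\subset\R^{n-1}$ of dimension $n-1$. This potential is even in $x_n$. The odd reflection of $(1-u_P)|_{\{x_n>0\}}$ is $p$-harmonic across the relative interior of $P$, and is therefore locally $C^{1,\alpha}$ there \cite{DiBenedetto}. In particular,
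\[
 \zeta(x')=|\nabla u_D(x',0^+)|
\]
is a continuous radial function on $\{|x'|<1\}$.

\begin{lemma}\label{lem:rim}
The function $\zeta$ is positive, and $\int_D\zeta^p\,dx'=\infty$.
\end{lemma}

\begin{proof}
Hopf's radial barrier, applied in balls tangent to $\{x_n=0\}$, shows that $1-u_D\ge c|x_n|$ on each bounded set, for some $c>0$. Hence $\zeta>0$.

We use the singular solution of Krol' and Aronsson \cite{Krol,Aronsson}. This is a continuous function $\Psi$ on $\R^2$ that is homogeneous of degree $1-1/p$, vanishes on the slit $(-\infty,0]\times\{0\}$, and is positive and $p$-harmonic off the slit. By reflection and Hopf's lemma, $\Psi$ is $C^1$ up to each side of the slit away from its tip, and
\[
 \partial_2\Psi(-t,0^+)=c_1t^{-1/p},\qquad c_1>0 .
\]

The function $\widetilde\Psi(x)=\Psi(x_1-1,x_n)$ is $p$-harmonic outside the half-hyperplane $H=\{x_1\le1,\ x_n=0\}$, which contains $D$. Let $\mathcal B$ be the ball of radius $\frac12$ centered at $e_1$. On $\partial\mathcal B\cap D$ we have $x_1\le\frac78$, so $\widetilde\Psi=O(|x_n|)$ near this set. On the rest of $\partial\mathcal B$, the function $1-u_D$ is bounded away from zero. Thus $1-u_D\ge c_2\widetilde\Psi$ on $\partial\mathcal B$ for some $c_2>0$.

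The same inequality is trivial on $H$, so the comparison principle extends it to $\mathcal B$. Both sides vanish on $D$. Comparing normal derivatives gives
\[
 \zeta(te_1)\ge c_1c_2(1-t)^{-1/p},\qquad\tfrac12<t<1 .
\]
Since $\zeta$ is radial, the integral of $\zeta^p$ diverges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For flat sets, \eqref{eq:local} is the symmetrization result recalled in Section~\ref{sec:prelim}. It is therefore enough to show that any sequence of convex bodies $\Omega_j\to D$ with nonempty interiors has a subsequence along which \eqref{eq:local} is strict.

Let $b_j>0$ be the minimal width of $\Omega_j$. Then $b_j\to0$, and the directions of minimal width tend to $\pm e_n$. After rigid motions that tend to the identity, we may write
\[
 \Omega_j=\{(x',x_n):x'\in P_j,\ f_j^-(x')\le x_n\le f_j^+(x')\},
 \qquad0\le f_j^-\le f_j^+\le b_j .
\]
Here $P_j\to D$ in $\R^{n-1}$, $f_j^+$ is concave and $f_j^-$ is convex.

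The chord length $\ell_j=f_j^+-f_j^-$ is concave. Its maximum is $b_j$, because $\Omega_j-\Omega_j$ contains the ball of radius $b_j$ centered at the origin. If the maximum is attained at $x'$, then $-x'/2\in P_j$ for large $j$, and concavity gives $\ell_j(0)\ge b_j/3$. Passing to a subsequence, $\ell_j/b_j$ converges locally uniformly on $\{|x'|<1\}$ to a concave function $\gamma$ with $0\le\gamma\le1$ and $\gamma(0)\ge\frac13$. For $\xi\in\Sph^{n-2}$ put $\gamma^*(\xi)=\lim_{t\uparrow1}\gamma(t\xi)$, and set
\[
 E=\int_{\Sph^{n-2}}\gamma^*\,d\xi,
 \qquad
 I=(p-1)\int_D\gamma\,\zeta^p\,dx' .
\]
Concavity gives $\gamma(t\xi)\ge t\gamma^*(\xi)$. By Lemma~\ref{lem:rim},
\begin{equation}\label{eq:dichotomy}
 I>0,\qquad\text{and}\qquad I=\infty\ \text{ if }E>0 .
\end{equation}

We first estimate the area. Fix $0<\lambda<1$. For $x'\in P_j$, concavity gives
\[
 f_j^+(x')\le f_j^+(\lambda x')+(1-\lambda)b_j ,
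\]
and convexity gives the corresponding lower bound for $f_j^-$. So $\Omega_j$ is contained in the convex body
\[
 \{x'\in P_j,\ f_j^-(\lambda x')-(1-\lambda)b_j\le x_n\le f_j^+(\lambda x')+(1-\lambda)b_j\}.
\]
For fixed $\lambda$, the top and bottom of this body have slope $O(b_j)$. Surface area is monotone under inclusion of convex bodies, so
\[
 S(\Omega_j)\le2|P_j|+O(b_j^2)
 +\int_{\partial P_j}\bigl(\ell_j(\lambda x')+2(1-\lambda)b_j\bigr)\,d\mathcal H^{n-2}.
\]
Letting $j\to\infty$ and then $\lambda\uparrow1$, we obtain
\begin{equation}\label{eq:area}
 \limsup_{j\to\infty}\frac{S(\Omega_j)-2|P_j|}{b_j}\le E .
\end{equation}

We next estimate the capacity. Let
\[
 \Omega_j^*=\{x'\in P_j,\ |x_n|\le\tfrac12\ell_j(x')\}
\]
be the Steiner symmetral of $\Omega_j$. Let $U$ be its potential, and write $u=u_{P_j}$. The function
\[
 |\nabla U|^p-|\nabla u|^p-p|\nabla u|^{p-2}\nabla u\cdot\nabla(U-u)
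\]
is nonnegative by convexity, and it equals $(p-1)|\nabla u|^p$ almost everywhere on $\Omega_j^*$. Since $U$ is admissible for $P_j$, the minimality of $u$ gives $\int|\nabla u|^{p-2}\nabla u\cdot\nabla(U-u)\ge0$. Integrating over $\R^n$ therefore yields
\[
 \Cap_p(\Omega_j)\ge\Cap_p(\Omega_j^*)
 \ge\Cap_p(P_j)+(p-1)\int_{\Omega_j^*}|\nabla u_{P_j}|^p\,dx .
\]

Comparison with the potentials of slightly smaller and slightly larger disks shows that $u_{P_j}\to u_D$ locally uniformly. By reflection and the $C^{1,\alpha}$ estimates, the gradients converge uniformly on each side of $\{x_n=0\}$ in a neighborhood of $\lambda D$, for every $\lambda<1$. Restricting the last integral to $\{|x'|\le\lambda\}$, and letting $j\to\infty$ and then $\lambda\uparrow1$, we get
\begin{equation}\label{eq:gain}
 \liminf_{j\to\infty}\frac{\Cap_p(\Omega_j)-\Cap_p(P_j)}{b_j}\ge I .
\end{equation}

Finally, put $\theta=\frac{n-p}{n-1}$ and $\kappa=\Cap_p(D)/S(D)^\theta$. The flat case gives $\kappa(2|P_j|)^\theta\le\Cap_p(P_j)$. By \eqref{eq:area}, there is a constant $L$ depending only on $n$ and $p$ such that
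\[
 \kappa\,S(\Omega_j)^\theta\le\Cap_p(P_j)+(LE+o(1))\,b_j .
\]
By \eqref{eq:dichotomy}, $I>LE$ both when $E=0$ and when $E>0$. Hence \eqref{eq:gain} gives $\Cap_p(\Omega_j)>\kappa S(\Omega_j)^\theta$ for all large $j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
The case $M\ge5\sqrt S$ is Lemma~\ref{lem:wide}. Suppose that no $v_0$ works. Then there are convex sets $\Omega_j\subset\R^3$ that violate \eqref{eq:PS}, with $S(\Omega_j)=2\pi$ and $V(\Omega_j)\to0$.

By Lemma~\ref{lem:wide} their mean widths are bounded, and so are their diameters. After translations, a subsequence converges to a flat convex set $P$ with $S(P)=2\pi$. The projections $P_j$ of $\Omega_j$ onto the plane of $P$ converge to $P$, and $C(P_j)\le C(\Omega_j)<2/\pi$ by Steiner symmetrization. Hence $C(P)\le2/\pi$. By the equality case for flat sets, $P$ is a unit disk. This contradicts Theorem~\ref{thm:local}.
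\end{proof}

\end{document}
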